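\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}

\title[Weight two core blocks and line arrangements]{Graded decomposition numbers of weight two core blocks via line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\h}{\mathcal{H}_{n,r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bl}{\mathscr{B}}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\mc}{{\boldsymbol a}}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\tlam}{\widetilde{\blam}}
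\newcommand{\gedom}{\trianglerighteq}
\newcommand{\gdom}{\vartriangleright}
\newcommand{\rel}{\mathrel{\overline{\leadsto}}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Lyle and Ruff for the graded decomposition numbers of the indecomposable core blocks of weight two of the Ariki-Koike algebras of level three. The Specht modules in such a block correspond to the crossing points of an arrangement of lines in the plane, and we show that the simple modules correspond to the bounded regions. One argument covers all of these blocks in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The Ariki-Koike algebras $\h$ are deformations of the group algebras of the complex reflection groups $G(r,1,n)$~\cite{AK}, and include the Hecke algebras of types $A$ and $B$. Both the algebras and their Specht modules are graded~\cite{BK:Blocks,BKW}, so the multiplicity of a simple module $D^\blam$ in a Specht module $S^\bmu$ is refined by a Laurent polynomial $d_{\bmu\blam}(v)$. In characteristic $0$ these polynomials are the coefficients of a canonical basis~\cite{Ariki,BK:Graded} and can be found recursively. Closed formulae are scarce, and much less is known in positive characteristic.

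The best understood blocks are those of small weight. Fayers dealt with weight one~\cite{F:Weights}, and weight two was studied by Richards~\cite{Richards} for $r=1$ and by Fayers~\cite{F:TypeB} for $r=2$. Lyle and Ruff~\cite{LR} settled the remaining case of weight two, that of the indecomposable core blocks with $r=3$. (These terms are explained in Section~\ref{S:Prelim}.) To state their result, let $\bmu$ and $\bnu$ lie in one block. We write $\bmu\leadsto\bnu$ if, for some $k$, moving one rim hook from component $k$ of $\bmu$ to component $k+1$ produces $\bnu$. We write $\bmu\rel\bnu$ if, in addition, the hook removed and the hook added have the same leg length. For a Kleshchev multipartition $\blam$ we put $\tlam=(\blam^\diamond)'$, where $\diamond$ is the generalised Mullineux map.

\begin{thm}[Lyle--Ruff] \label{Formula}
Let $r=3$ and let $\Bl$ be an indecomposable core block of weight $2$, over any field. If $\blam,\bmu\in\Bl$ and $\blam$ is Kleshchev, then
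\[d_{\bmu\blam}(v)=\begin{cases}
1, & \bmu=\blam,\\
v, & \tlam\gdom\bmu\gdom\blam \text{ and } (\bmu\rel\blam \text{ or } \tlam\rel\bmu),\\
v^2, & \bmu=\tlam,\\
0, & \text{otherwise}.
\end{cases}\]
\end{thm}

The proof in~\cite{LR} sorts the blocks into six families and finds the Kleshchev multipartitions in each. It then computes the columns of the decomposition matrices case by case, using explicit induction sequences, and a second case analysis compares the resulting list with the formula. In this paper we replace all of these steps by one picture.

Plot each $\bmu\in\Bl$ at the point $(|\mu^{(1)}|,|\mu^{(2)}|,|\mu^{(3)}|)$ of the plane $x_1+x_2+x_3=n$, and call $x_1-x_3$ the \emph{height}. Whenever deleting component $u$ from some $\bmu\in\Bl$ leaves a bipartition of weight $1$, draw the line $x_u=|\mu^{(u)}|$.

\begin{thm} \label{Picture}
The multipartitions in $\Bl$ correspond bijectively to the crossing points of these lines. Taking the lowest corner gives a bijection from the bounded regions to the Kleshchev multipartitions in $\Bl$. If $R$ is the bounded region with lowest corner $\blam$, then its highest corner is $\tlam$. The polynomial $d_{\bmu\blam}(v)$ equals $1$ at the lowest corner of $R$, $v^2$ at the highest, $v$ at the other corners, and $0$ elsewhere.
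\end{thm}

Theorem~\ref{Formula} follows quickly, and Theorem~\ref{Picture} also takes the place of the explicit lists in~\cite{LR}. The proof has two main steps. First, each line imposes one linear relation on the columns of the decomposition matrix, and the bounded regions give a basis for the solutions. Second, the algebra does not depend on the order of its parameters, so its decomposition matrix is triangular for six different dominance orders. This forces each column to be a single region. We compute no canonical basis elements, crystals or adjustment matrices.

Like~\cite{LR}, we rely on Fayers' combinatorics of core blocks~\cite{F:Weights,F:Cores} and on a general property of the Mullineux map. We also use the known decomposition matrices in weight one. The Casimir argument in Lemma~\ref{Slices} goes back to Kostant; see~\cite{KP} for Kac-Moody algebras. The idea of comparing the labels of a basis vector for different orders by means of a polytope is familiar from Mirkovi\'c--Vilonen polytopes~\cite{Kamnitzer}. Descriptions resembling Theorem~\ref{Picture} are known for the algebras attached to hyperplane arrangements by Braden, Licata, Proudfoot and Webster~\cite{BLPW}, and Chuang, Miyachi and Tan~\cite{CMT} relate decomposition numbers for $r=1$ to tilings. Among later papers on core blocks, Lyle~\cite{Lyle} finds all the decomposition numbers for $r=2$, and Li, Qi and Tan~\cite{LQT} count the simple modules for any $r$ and relate certain decomposition numbers in characteristic $0$ to those for $r=1$.

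\section{Preliminaries} \label{S:Prelim}

\subsection{The Ariki-Koike algebras}
Fix a field $\mathbb{F}$ and a non-zero $q\in\mathbb{F}$. Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$, taking $e=0$ if there is none, and fix a \emph{multicharge} $\mc=(a_1,\dots,a_r)\in(\Z/e\Z)^r$. The algebra $\h$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$ and
\[(T_0-q^{a_1})\cdots(T_0-q^{a_r})=0,\qquad (T_i-q)(T_i+1)=0\quad(1\leq i<n).\]
When $q=1$ we use the degenerate version of this algebra, as in~\cite{BK:Blocks}. In either case, permuting the entries of $\mc$ leaves the algebra unchanged. A general reference for the background below is~\cite{Mathas}.

\subsection{Multipartitions and $\beta$-sets}
A \emph{multipartition} of $n$ is a tuple $\bmu=(\mu^{(1)},\dots,\mu^{(r)})$ of partitions of total size $n$. Its conjugate $\bmu'$ is found by conjugating the components and reversing their order. We write $\bmu\gedom\bnu$ if
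\[\sum_{s<t}|\mu^{(s)}|+\sum_{j\leq k}\mu^{(t)}_j\geq\sum_{s<t}|\nu^{(s)}|+\sum_{j\leq k}\nu^{(t)}_j\qquad\text{for all } t \text{ and all } k\geq0.\]
The node in row $j$ and column $k$ of component $s$ has \emph{residue} $a_s+k-j\in\Z/e\Z$, and a node of residue $i$ is an \emph{$i$-node}. Let $c_i(\bmu)$ count the $i$-nodes of $\bmu$. One node is \emph{below} another if it lies in a later component, or in a later row of the same component.

For $\kappa\in\Z$, a partition $\mu$ is encoded by the set $\beta_\kappa(\mu)=\{\mu_j-j+\kappa\mid j\geq1\}$, whose elements are called \emph{beads}. Adding a rim hook of length $l$ amounts to moving a bead from a position $p$ to an empty position $p+l$. The leg length of the hook is the number of beads strictly between these positions.

\subsection{Specht modules, blocks, and the Fock space}
The algebra $\h$ is cellular, with a Specht module $S^\bmu$ for each multipartition $\bmu$ of $n$~\cite{DJM}. Its simple modules $D^\blam$ are indexed by the Kleshchev multipartitions~\cite{Ariki:Simples}. We grade the modules as in~\cite{BKW} and set
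\[d_{\bmu\blam}(v)=\sum_k[S^\bmu:D^\blam\langle k\rangle]v^k\in\mathbb{N}[v,v^{-1}].\]
The block of $S^\bmu$ is determined by, and determines, the numbers $c_i(\bmu)$~\cite{LM}. We regard a block as a set of multipartitions. Its \emph{weight}~\cite{F:Weights} is the common value of
\[\wt(\bmu)=\sum_{s=1}^r c_{a_s}(\bmu)-\frac12\sum_{i\in\Z/e\Z}\big(c_i(\bmu)-c_{i+1}(\bmu)\big)^2.\]

If $\blam$ is built from $\emptyset$ by adding good nodes of residues $i_1,\dots,i_n$, then $\blam^\diamond$ is built by adding good nodes of residues $-i_1,\dots,-i_n$, for the multicharge $(-a_r,\dots,-a_1)$. All that we need to know about $\tlam=(\blam^\diamond)'$ is the following result, which holds over any field.

\begin{theorem}[{\cite[\S3]{Mathas}; see also~\cite[Corollary~2.4]{F:WeightsII}}] \label{Mull}
If $\blam$ is Kleshchev, then $d_{\blam\blam}(v)=1$ and $d_{\tlam\blam}(v)=v^{\wt(\blam)}$, and $d_{\bmu\blam}(v)\neq0$ implies $\tlam\gedom\bmu\gedom\blam$.
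\end{theorem}

The \emph{Fock space} $\F(\mc)$ is the $\C(v)$-vector space with basis the $r$-multipartitions of all sizes. For $i\in\Z/e\Z$, put
\[F_i\bmu=\sum_\gamma v^{N(\bmu,\gamma)}(\bmu\cup\gamma).\]
Here $\gamma$ runs over the addable $i$-nodes of $\bmu$, and $N(\bmu,\gamma)$ is the number of addable $i$-nodes of $\bmu$ below $\gamma$ minus the number of removable ones. Let $V(\mc)$ be the span of all the vectors $F_{i_m}\cdots F_{i_1}\emptyset$; it does not depend on $\mathbb{F}$. For Kleshchev $\blam$, put $P(\blam)=\sum_\bmu d_{\bmu\blam}(v)\bmu$. Making the same definitions over $\C$ with $v=1$ gives $\F_1(\mc)$, $V_1(\mc)$ and $P_1(\blam)$. The next result is well known.

\begin{proposition} \label{Basis} \quad
\begin{enumerate}
\item The $P(\blam)$ form a basis of $V(\mc)$, and the $P_1(\blam)$ form a basis of $V_1(\mc)$.
\item Apply one permutation to the entries of $\mc$ and to the components of every multipartition. Then the set of all $P_1(\blam)$ is carried to the corresponding set for the new multicharge.
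\end{enumerate}
\end{proposition}

\begin{proof}
For $\bi\in(\Z/e\Z)^n$, let $1_\bi\in\h$ project onto the corresponding generalised eigenspace of the Jucys-Murphy elements. We use two standard facts. The graded dimension of $S^\bmu1_\bi$ is the coefficient of $\bmu$ in $F_{i_n}\cdots F_{i_1}\emptyset$~\cite{BKW}, and the characters $(\dim D^\blam1_\bi)_\bi$ are linearly independent~\cite[Theorem~3.17]{KL}. The first fact gives
\[F_{i_n}\cdots F_{i_1}\emptyset=\sum_\blam\dim_v(D^\blam1_\bi)\,P(\blam).\]
By the second, this system can be solved for the $P(\blam)$ at $v=1$, and therefore also over $\C(v)$. These vectors are independent by Theorem~\ref{Mull}, so (1) holds. The permutation in (2) changes neither the algebra, nor the $1_\bi$, nor the ungraded character of a Specht module. Hence it does not change the composition factors of a Specht module.
\end{proof}

\begin{proposition}[{\cite[\S4]{F:Weights}; see also~\cite{Lyle}}] \label{WeightOne}
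Let $r=2$. A block of weight $1$ is a chain $\bmu_m\gdom\dots\gdom\bmu_0$. Its Kleshchev bipartitions are $\bmu_0,\dots,\bmu_{m-1}$, and $P(\bmu_j)=\bmu_j+v\bmu_{j+1}$.
\end{proposition}

Here the power of $v$ is supplied by Theorem~\ref{Mull}. It follows that, for such a block,
\begin{equation} \label{Alternating}
\sum_j b_j\bmu_j\in V(\mc)\iff\sum_j(-v)^{-j}b_j=0,
\end{equation}
and likewise at $v=1$.

From now on $r=3$. Let $\bmu^{[u]}$ and $\mc^{[u]}$ be the results of deleting entry $u$ from $\bmu$ and $\mc$. The \emph{$u$-slices} of a vector $\sum_\bmu b_\bmu\bmu$ are the vectors $\sum_{\mu^{(u)}=\tau}b_\bmu\bmu^{[u]}$, one for each partition $\tau$.

\begin{lemma} \label{Slices} \quad
\begin{enumerate}
\item If $u\in\{1,3\}$, then the $u$-slices of a vector in $V(\mc)$ lie in $V(\mc^{[u]})$.
\item A vector $w\in\F_1(\mc)$ lies in $V_1(\mc)$ if and only if its $u$-slices lie in $V_1(\mc^{[u]})$ for each $u\in\{1,2,3\}$.
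\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_i$ multiply a multipartition by $v^k$, where $k$ is its number of addable $i$-nodes minus its number of removable ones. As $k$ is constant on blocks, $K_i$ preserves the spaces $V$. We may write $\F(\mc)$ as $\F(a_1,a_2)\otimes\F(a_3)$ or as $\F(a_1)\otimes\F(a_2,a_3)$, and in both cases $F_i$ acts as $F_i\otimes K_i+1\otimes F_i$. So $V(a_1,a_2)\otimes\F(a_3)$ and $\F(a_1)\otimes V(a_2,a_3)$ are stable under every $F_i$. Both contain $\emptyset$, which proves (1). At $v=1$ we have $K_i=1$, so the order of the factors is immaterial and we obtain the `only if' part of (2).

For the converse we may assume $e\geq2$, since in each fixed degree the spaces for $e=0$ agree with those for large $e$. Then $\F_1(\mc)=\F_1(a_1)\otimes\F_1(a_2)\otimes\F_1(a_3)$ is an integrable $\widehat{\mathfrak{sl}}_e$-module in category $\mathcal{O}$, and $V_1(\mc)$ is its irreducible submodule of highest weight $\Lambda=\Lambda_{a_1}+\Lambda_{a_2}+\Lambda_{a_3}$; the same holds for any number of factors~\cite[Chapter~10]{ArikiBook}. The Casimir operator acts on an irreducible module of highest weight $\Lambda'$ by the scalar $\omega(\Lambda')=(\Lambda'+2\rho\,|\,\Lambda')$~\cite[Corollary~2.6]{Kac}.

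For $J\subseteq\{1,2,3\}$, let $\Omega_J$ be the Casimir operator of the factors in $J$. If the slices of $w$ are as stated, then
\[\Omega_Jw=\omega\Big(\sum_{s\in J}\Lambda_{a_s}\Big)w\]
for $|J|=2$. This also holds for $|J|=1$, because $V_1(a_s,a_t)\subseteq V_1(a_s)\otimes V_1(a_t)$. The Casimir operator is a sum of linear and quadratic terms, so
\[\Omega_{123}=\Omega_{12}+\Omega_{13}+\Omega_{23}-\Omega_1-\Omega_2-\Omega_3,\]
and $\omega$ satisfies the same identity. Thus $\Omega_{123}w=\omega(\Lambda)w$. By complete reducibility~\cite[Theorem~10.7]{Kac}, $\F_1(\mc)$ is the direct sum of $V_1(\mc)$ and irreducible modules with dominant highest weights $\Lambda'=\Lambda-\alpha$, where $\alpha$ is a non-zero sum of simple roots. For these, $\omega(\Lambda)-\omega(\Lambda')=(\Lambda+\Lambda'+2\rho\,|\,\alpha)>0$. Hence $w\in V_1(\mc)$.
\end{proof}

\subsection{Core blocks}
A block is a \emph{core block} if $e=0$ or if none of its multipartitions has a rim hook of length $e$. For $r=3$, a core block is \emph{decomposable} if, for one (equivalently, each) of its multipartitions $\bmu$, there is an $s$ such that $\wt(\mu^{(s)},\mu^{(t)})=0$ for both $t\neq s$~\cite[\S3.5]{F:Cores}. The weight of a pair is taken with respect to $(a_s,a_t)$.

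Given sets $X_1,X_2,X_3\subset\Z$, a \emph{bead swap} exchanges an element of $X_s\setminus X_t$ with an element of $X_t\setminus X_s$, for some $s\neq t$. The following proposition collects~\cite[Theorem~3.1 and Proposition~3.7]{F:Cores} and~\cite[Propositions~3.5 and~3.8]{F:Weights}, in the language of $\beta$-sets.

\begin{proposition}[Fayers] \label{Core}
For a core block $\Bl$ there are integers $\kappa_s\equiv a_s\pmod e$ such that the following hold, where $\bmu\in\Bl$ is encoded by the sets $X_s=\beta_{\kappa_s}(\mu^{(s)})$.
\begin{enumerate}
\item $\Bl$ is a single class for the equivalence relation generated by bead swaps.
\item $\wt(\mu^{(s)},\mu^{(t)})=\min\{|X_s\setminus X_t|,|X_t\setminus X_s|\}$, and $\wt(\bmu)$ is the sum of these numbers over $s<t$.
\end{enumerate}
\end{proposition}

\section{Indecomposable core blocks of weight two}

Fix an indecomposable core block $\Bl$ of weight $2$, with $r=3$. We begin by describing its arrangement of lines. We then find the ungraded decomposition numbers, and finally the powers of $v$. As in the introduction, $\bmu\in\Bl$ is plotted at the point with coordinates $x_s=|\mu^{(s)}|$. A line with equation $x_u=\text{constant}$ is said to have \emph{type} $u$. We picture the plane with $x_2$ as horizontal coordinate and the height $x_1-x_3$ as vertical coordinate. Thus lines of type $2$ are vertical, while lines of types $1$ and $3$ have slopes $1$ and $-1$ and will be called \emph{slanting}.

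\begin{lemma} \label{Arrangement}
There are affine coordinates $(y,z)$ on the plane, and disjoint non-empty finite sets $Y,Z\subset\Z$, such that plotting is a bijection from $\Bl$ to the crossing points of the arrangement $\A$ of lines
\[y=t\quad(t\in Y),\qquad z=t\quad(t\in Z),\qquad y=z.\]
These three families have the three different types, and each crossing point lies on exactly two lines.
\end{lemma}

\begin{proof}
Use the sets $X_s$ of Proposition~\ref{Core}. Bead swaps do not change how many of the three sets contain a given integer. Let $Y$ consist of the integers in exactly two of them and $Z$ of those in exactly one, and put $T=Y\cup Z$. Discard the beads common to all three, so that each $X_s$ becomes a subset of the finite set $T$, of size independent of $\bmu$. Write $\{1,2,3\}=\{A,B,C\}$ with $|X_A|\leq|X_B|\leq|X_C|$. Then
\[2=|X_A\setminus X_B|+|X_B\setminus X_C|+|X_A\setminus X_C|=|X_A|+|T\setminus X_C|,\]
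since each element of $T$ contributes equally to the last two expressions. If $X_A=\emptyset$ or $X_C=T$, then $\Bl$ is decomposable. So there are $y,z\in T$ with
\[X_A=\{y\},\qquad X_C=T\setminus\{z\},\qquad \chi_{X_B}=\chi_Y-\chi_{\{y\}}+\chi_{\{z\}},\]
where $\chi$ denotes an indicator function. The last expression takes values in $\{0,1\}$ exactly when $y=z$ or $(y,z)\in Y\times Z$, that is, when $(y,z)$ is a crossing point of $\A$. Also $|Y|=|X_B|$ lies between $1$ and $|T|-1$, so $Y$ and $Z$ are non-empty. No three lines are concurrent because $Y\cap Z=\emptyset$. Up to additive constants,
\[x_A=y,\qquad x_B=z-y,\qquad x_C=-z,\]
so $(y,z)$ are affine coordinates and the three families have types $A$, $C$ and $B$.

It remains to see that every crossing point comes from $\Bl$. The crossing points on a line are labelled, in order, by the value $p$ of a coordinate that varies along it. Here $p$ runs over a set $\Delta$, which is $Z\cup\{t\}$, $Y\cup\{t\}$ or $T$ for the three families respectively. Along a line of type $u$ the set $X_u$ is constant, and the other two sets are
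\begin{equation} \label{OnLine}
U\cup\{p\}\qquad\text{and}\qquad U\cup(\Delta\setminus\{p\}),
\end{equation}
with $U=Y\setminus\{t\}$ for the first family and $U=\emptyset$ for the others. Hence any two crossing points on a line differ by a bead swap. The line $y=z$ meets all the others, so Proposition~\ref{Core}(1) completes the proof.
\end{proof}

We now identify $\Bl$ with the set of crossing points. Part (1) of the next lemma shows that $\A$ is the arrangement drawn in the introduction.

\begin{lemma} \label{Lines}
Let $\bmu,\bnu\in\Bl$.
\begin{enumerate}
\item If $\bmu$ lies on a line of $\A$ of type $u$, then $\wt(\bmu^{[u]})=1$, and $\nu^{(u)}=\mu^{(u)}$ exactly when $\bnu$ lies on that line. If not, then $\wt(\bmu^{[u]})=0$, and $\nu^{(u)}=\mu^{(u)}$ only when $\bnu=\bmu$.
\item We have $\bmu\rel\bnu$ if and only if $\bmu$ is the next crossing point above $\bnu$ on a slanting line of $\A$.
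\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{OnLine}, since $|\Delta|\geq2$. The two lines through $\bmu$ therefore account for all of $\wt(\bmu)=2$, and $\wt(\bmu^{[u]})=0$ for the remaining type $u$. In that case the two sets $X_s$ with $s\neq u$ are nested. They are then the only sets with the same sizes, union and intersection, and these data are determined by $X_u$ and $\Bl$. This proves (1).

If $\bmu\leadsto\bnu$, then $\bmu$ is higher than $\bnu$ and they share their first or third component, so by (1) they lie on a common slanting line. Conversely, let $\bmu$ lie above $\bnu$ on a slanting line, with labels $p$ and $p'$. By~\eqref{OnLine}, they differ by moving a bead between $p$ and $p'$ in each of two adjacent components, so $\bmu\leadsto\bnu$. The two leg lengths differ by the number of elements of $\Delta$ strictly between $p$ and $p'$. This is zero exactly when $\bmu$ and $\bnu$ are consecutive.
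\end{proof}

Let $W$ be the span of the vectors $P_1(\blam)$, for $\blam\in\Bl$ Kleshchev.

\begin{lemma} \label{Relations}
For a line of $\A$, list its crossing points as $\bmu_0,\dots,\bmu_m$ in order of increasing height.
\begin{enumerate}
\item If the line is slanting, then $\sum_j(-v)^{-j}d_{\bmu_j\blam}(v)=0$ for all Kleshchev $\blam\in\Bl$.
\item A vector $\sum_{\bmu\in\Bl}b_\bmu\bmu$ lies in $W$ if and only if $\sum_j(-1)^jb_{\bmu_j}=0$ for every line.
\end{enumerate}
\end{lemma}

\begin{proof}
Take all the elements of $\Bl$ with a given component $u$, and delete that component. Since the numbers $c_i$ are additive over components, the result is a complete block of bipartitions. By Lemma~\ref{Lines}(1) there are two possibilities. The block may have one element, which is then Kleshchev and lies in $V(\mc^{[u]})$ and $V_1(\mc^{[u]})$. Otherwise it has weight $1$ and comes from a line of type $u$. Its dominance order is then the order by height, since the first of the two remaining components grows with the height. The lemma now follows from Proposition~\ref{Basis}(1), Lemma~\ref{Slices} and~\eqref{Alternating}.
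\end{proof}

By a \emph{region} we mean the closure of a bounded component of the complement of $\A$. A region $R$ is a convex polygon; write $[R]$ for the sum of its corners in $\F_1(\mc)$. Only two lines pass through each crossing point, so a line of $\A$ which meets $R$ does so in a side. The ends of that side are consecutive crossing points.

Call a function $f=f_1x_1+f_2x_2+f_3x_3$ \emph{generic} if it takes distinct values on the crossing points. Such functions are dense. The \emph{leading term} of a non-zero vector supported on $\Bl$ is its term with the least value of $f$. Of the four angles at a crossing point, only one has $f$ increasing along both of its sides. So different regions have different leading terms.

\begin{lemma} \label{Regions}
The vectors $[R]$ form a basis of $W$.
\end{lemma}

\begin{proof}
They lie in $W$ by Lemma~\ref{Relations}(2), and they are independent because their leading terms are distinct. The relations for the lines $y=t$ and $z=t$ determine the coefficients on the line $y=z$ from those on $Y\times Z$, so $\dim W\leq|Y||Z|$. On the other hand, $\A$ has $|T|+1$ lines and $M=|Y||Z|+|T|$ crossing points. These are joined by $2M-|T|-1$ bounded segments, which form a connected plane graph. By Euler's formula there are $M-|T|=|Y||Z|$ regions.
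\end{proof}

\begin{proposition} \label{Ungraded}
The bases $\{P_1(\blam)\}$ and $\{[R]\}$ of $W$ coincide.
\end{proposition}

\begin{proof}
Write $P_1(\blam)=\sum_Rb_{\blam R}[R]$, and let $f$ be generic. Permute the components so that $f_1\geq f_2\geq f_3$. In the new numbering,
\[f=(f_1-f_2)x_1+(f_2-f_3)(x_1+x_2)+f_3n\]
is weakly increasing with respect to dominance. Apply Theorem~\ref{Mull} to the permuted multicharge. By Proposition~\ref{Basis}(2), we find that the vectors $P_1(\blam)$ have distinct leading terms, each with coefficient $1$.

Among the regions with $b_{\blam R}\neq0$, let $R_f(\blam)$ be the one for which $\min_Rf$ is least. Then $P_1(\blam)$ and $[R_f(\blam)]$ have the same leading term. So $R_f$ is injective, and hence bijective. If we use it to match rows with columns and order the columns by $\min_Rf$, the square matrix $(b_{\blam R})$ becomes unitriangular. In a unitriangular matrix, the diagonal is the only way to choose one non-zero entry from each row and each column. As the matrix does not depend on $f$, neither does the bijection $R_f$. Call it $\blam\mapsto R(\blam)$.

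Now suppose that $b_{\blam R}\neq0$. Then $\min_Rf\geq\min_{R(\blam)}f$ for every generic $f$, and by continuity for every $f$. Since $R(\blam)$ is compact and convex, this gives $R\subseteq R(\blam)$, so that $R=R(\blam)$. Hence $P_1(\blam)=[R(\blam)]$.
\end{proof}

The following example may be helpful in reading the remaining proofs.

\begin{ex}
Let $e=4$ and $\mc=(0,1,2)$, and take the block of $\blam=(1|2|1^3)$, where bars separate components. This is one of the blocks tabulated in~\cite{LR}. Here $Y=\{0,2\}$ and $Z=\{-1,1\}$, and there are eight Specht modules and four simple modules.
\begin{center}
\begin{tikzpicture}[xscale=1.1,yscale=0.7,font=\small]
\fill[gray!25] (2,-2)--(3,-1)--(3,1)--(2,2)--(0,0)--cycle;
\draw (3,-3.5)--(3,3.5);
\draw (1.6,-2.4)--(4.4,0.4);
\draw (-0.4,-0.4)--(3.4,3.4);
\draw (1.6,2.4)--(4.4,-0.4);
\draw (-0.4,0.4)--(3.4,-3.4);
\foreach \x/\y in {3/-3,2/-2,3/-1,4/0,3/1,0/0,2/2,3/3}
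  {\node[circle,fill,inner sep=1.3pt] at (\x,\y) {};}
\node[right] at (3.4,-3) {$(\emptyset|2,1|1^3)$};
\node[left] at (1.6,-2) {$(1|2|1^3)$};
\node[right] at (3.3,-1.1) {$(1|2,1|1^2)$};
\node[right] at (4.4,0) {$(1|2^2|1)$};
\node[right] at (3.3,1.1) {$(2|2,1|1)$};
\node[left] at (-0.4,0) {$(3|\emptyset|1^3)$};
\node[left] at (1.6,2) {$(3|1^2|1)$};
\node[right] at (3.4,3) {$(3|2,1|\emptyset)$};
\end{tikzpicture}
\end{center}
The shaded region corresponds to
\[P(\blam)=(1|2|1^3)+v(1|2,1|1^2)+v(2|2,1|1)+v(3|\emptyset|1^3)+v^2(3|1^2|1).\]
\end{ex}

\begin{proof}[Proof of Theorem~\ref{Picture}]
The first assertion follows from Lemmas~\ref{Arrangement} and~\ref{Lines}(1). Let $\blam\in\Bl$ be Kleshchev and put $R=R(\blam)$. The polynomials $d_{\bmu\blam}(v)$ have non-negative coefficients, so by Proposition~\ref{Ungraded} they are non-zero exactly at the corners of $R$. No side of $R$ is horizontal, so $R$ has a unique lowest corner and a unique highest corner. Height is weakly increasing with respect to dominance. Theorem~\ref{Mull} therefore shows that these corners are $\blam$ and $\tlam$, with $d_{\blam\blam}(v)=1$ and $d_{\tlam\blam}(v)=v^2$.

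The boundary of $R$ consists of two ascending paths from $\blam$ to $\tlam$. Each side of such a path points up and left, straight up, or up and right. By convexity, the sides occur in this order or its reverse, with no direction repeated. So a slanting side is the first or the last side of its path. At least one of the two sides at any corner is slanting, and we conclude that
\begin{equation} \label{Corner}
\text{every corner other than $\blam$ and $\tlam$ is joined to one of them by a slanting side.}
\end{equation}
If a slanting side has upper end $\bmu$ and lower end $\bnu$, then these are the only corners of $R$ on its line, and Lemma~\ref{Relations}(1) gives $d_{\bmu\blam}(v)=v\,d_{\bnu\blam}(v)$. By~\eqref{Corner}, we obtain $d_{\bmu\blam}(v)=v$ at every corner $\bmu$ other than $\blam$ and $\tlam$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Formula}]
Let $R=R(\blam)$ and suppose that $\bmu\neq\blam,\tlam$. By Theorem~\ref{Picture}, it is enough to show that $\bmu$ is a corner of $R$ if and only if it satisfies the condition in the second line of the formula.

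If $\bmu$ is a corner, then $\tlam\gdom\bmu\gdom\blam$ by Theorem~\ref{Mull}, and $\bmu\rel\blam$ or $\tlam\rel\bmu$ by~\eqref{Corner} and Lemma~\ref{Lines}(2). Conversely, the two sides of $R$ at its lowest corner $\blam$ lead to the next crossing points above $\blam$ on the two lines through it. So if $\bmu\rel\blam$, then $\bmu$ is a corner by Lemma~\ref{Lines}(2). The same reasoning at the highest corner applies if $\tlam\rel\bmu$.
\end{proof}

\begin{remark}
The converse in the last proof made no use of the condition $\tlam\gdom\bmu\gdom\blam$. Moreover $\tlam\rel\blam$ is impossible, since a slanting side joining them would give $v^2=v$. The dominance condition may therefore be omitted from Theorem~\ref{Formula}.
\end{remark}

\end{document}
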